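\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Splitting of supermartingales:\\ a short proof of Muchnik's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Muchnik proved that a sequence can be non-random in the sense of
Martin-L\"of even though no lower semicomputable supermartingale wins on
it by betting only on even steps or only on odd steps. We show that the
main step of the proof can be done by regrouping a sum of four numbers.
\end{abstract}

\section{Supermartingales and non-random sequences}

A \emph{supermartingale} assigns a real number $m(x)\ge0$ to each binary
string $x$ so that
$$
m(x0)+m(x1)\le 2m(x).
$$
Think of a gambler who bets on the tosses of a fair coin and may also
discard money. She starts with $m(\Lambda)$, where $\Lambda$ is the empty
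string, and has $m(x)$ after the outcomes $x$. She \emph{wins} on an
infinite sequence if $m$ is unbounded on its prefixes.

A real function $g$ on strings is \emph{lower semicomputable} if some
algorithm enumerates the pairs $(x,q)$ with $q$ rational and $g(x)>q$.
Sums of such functions are again lower semicomputable.

The \emph{weight} of a set of strings is the sum of $2^{-|x|}$ over its
elements. A sequence is \emph{non-random} (in the sense of Martin-L\"of)
if it has a prefix in each of some uniformly enumerable sets
$V_0,V_1,\ldots$, where $V_n$ has weight at most $2^{-n}$. A bound
$\rho^n$ with any constant $\rho<1$ is just as good, since we can pass to
a subsequence. It is well known that the non-random sequences are exactly
those on which some lower semicomputable supermartingale wins
(see~\cite{suv}).

\section{Bets on even and odd steps}

Let us say that $m$ \emph{skips} step $n$ if $m(x0)\le m(x)$ and
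$m(x1)\le m(x)$ for all $x$ of length $n-1$. It \emph{bets only on even
steps} if it skips all odd steps, and vice versa. (Muchnik requires
equalities here. Allowing inequalities, as in~\cite{irr}, can only make
the theorem stronger.)

A positive computable martingale is the product of two computable
martingales, one making its even bets and the other its odd bets.
Wherever it wins, so does one of the factors. Muchnik~\cite{muchnik}
discovered that lower semicomputable supermartingales behave differently.

\medskip

\textbf{Theorem} (Muchnik). \emph{There is a non-random sequence $\omega$
such that every lower semicomputable supermartingale that bets only on
even steps, or only on odd steps, is bounded on the prefixes of~$\omega$.}

\medskip

Thus the even bits and the odd bits can both be on-line random in the
sense of~\cite{online} while the whole sequence is not random. In other
words, van Lambalgen's theorem on random pairs~\cite{lam} has no on-line
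version.

Muchnik's proof joins together games on finite trees of growing height,
each with two winning conditions. Bauwens~\cite{bauwens} introduced a
construction that proceeds two bits at a time, according to which of two
inequalities is confirmed first. It shows that an unrestricted
supermartingale can exponentially outgrow the product of the restricted
ones, but it does not keep them bounded.

The simplest earlier proof we know is that of Barmpalias and
Liu~\cite[Section~4]{aspects}, and we use its outline: keep the sum of two
maximal supermartingales bounded while allowing only three of the four
continuations by two bits. All the difficulty lies in finding the three
continuations. For this, Barmpalias and Liu freeze the approximations at a
suitable stage, build auxiliary martingales from the frozen values, replace
the given supermartingales by martingales, decompose each of these into an
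auxiliary martingale and a remainder, and estimate the parts
separately.\footnote{These are Lemmas 4.2--4.5 in the arXiv version. The
domination claim in Lemma~4.2 there needs a correction: for the lower
bounds $2$ at $00$ and $0$ at $10$, the proposed least martingale has
values $(2,0,0,2)$ at $00,01,10,11$, and is not below the martingale with
values $(2,0,2,0)$. Their final conclusion is nevertheless true.}

Our contribution is to replace all of that by a single identity, which
applies directly to the supermartingales. The complete proof is in
Sections~\ref{sequence} and~\ref{twobits}. The last two sections are not
needed for it. They apply the same idea to supermartingales that skip
fewer steps, and to non-uniform measures.

\section{Construction of the sequence}\label{sequence}

Among the lower semicomputable supermartingales that skip a given
decidable set of steps, there is one that is maximal up to a constant
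factor.\footnote{We recall the standard proof. Any finite list of
requirements $m(x)\ge q$ is met by a least supermartingale of this kind.
It is computed from the longest strings towards the root, using the
maximum over the two children at skipped steps and the average at other
steps. Let program number $e\ge1$ enumerate requirements, and accept each
in turn only after verifying that the least supermartingale stays
below~$1$ at~$\Lambda$. The limits $m_e$ are uniformly lower
semicomputable, and they include every supermartingale $m$ of our class
with $m(\Lambda)<1$. So $\sum_e 2^{-e}m_e$ is maximal.}
Let $t_0$ be maximal among those that bet only on even steps, and $t_1$
among those that bet only on odd steps. Scale them so that the sum
$t=t_0+t_1$ satisfies $t(\Lambda)\le1$. Call a string $x$ of even length
\emph{good} if $t(x)\le1$.

\medskip

\textbf{Main Lemma}. \emph{There is a partial computable function $f$ from
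strings to bits with the following property. For every good $x$, if
$f(x)=b$ then $xbb$ is good, and if $f(x)$ is undefined then $x01$ or
$x10$ is good.}

\medskip

Let us first derive the theorem. Put $V_0=\{\Lambda\}$. For each
$x\in V_n$, enumerate into $V_{n+1}$ the strings $x01$ and $x10$, and also
$xbb$ if the computation of $f(x)$ halts with output~$b$. Then $V_n$
consists of at most $3^n$ strings of length $2n$, so its weight is at most
$(3/4)^n$.

The empty string is good, and by the lemma each good string in $V_n$ has a
good extension in $V_{n+1}$. This gives a sequence $\omega$ with a good
prefix in every $V_n$. It is non-random, and $t$ is at most $1$ on its
prefixes of even length, hence at most $2$ on all its prefixes. Since
$t_0$ and $t_1$ are maximal, $\omega$ is as required.

\section{Choice of the next two bits}\label{twobits}

\subsection*{The idea}

Arrange the continuations of $x$ in a table:
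$$
\begin{array}{|c|c|}
\hline x00 & x01\\ \hline x10 & x11\\ \hline
\end{array}
$$
Money can be moved by $t_0$ only within a row, and by $t_1$ only within a
column. So any money that we see off the diagonal is missing from a
diagonal cell, and we know from which one. If we see enough of it, we know
that this cell is good.

\subsection*{Proof of the Main Lemma}

For $x$ of even length, put
$$
r_0=t_0(x01)+t_1(x10),\qquad r_1=t_0(x10)+t_1(x01).
$$
Regrouping the four terms, we get
\begin{equation}\label{regroup}
r_0+r_1=t(x01)+t(x10).
\end{equation}
Since $t_0$ skips the first step after $x$ and $t_1$ skips the second, for
each bit $b$ we have $t_0(xb0)+t_0(xb1)\le2t_0(x)$ and
$t_1(x0b)+t_1(x1b)\le2t_1(x)$. These add up to
\begin{equation}\label{budget}
t(xbb)+r_b\le 2t(x).
\end{equation}
To compute $f(x)$, approximate $r_0$ and $r_1$ from below and output the
first $b$ for which $r_b>1$ is confirmed. Let $x$ be good. If $f(x)=b$,
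then $t(xbb)<1$ by~\eqref{budget}. If $f(x)$ is undefined, then
$r_0+r_1\le2$, so $x01$ or $x10$ is good by~\eqref{regroup}.
This proves the lemma, and with it the theorem. \qed

\section{Longer blocks}

The argument treats $t_0$ and $t_1$ symmetrically and never asks which of
them bets first. For this reason it also works for supermartingales that
skip just one step in every~$\ell$.

\medskip

\textbf{Theorem}. \emph{For each $\ell\ge2$ there is a non-random sequence
on whose prefixes every lower semicomputable supermartingale that skips a
residue class of steps modulo $\ell$ is bounded.}

\medskip

This is a special case of a theorem that Barmpalias and Liu~\cite{irr}
prove by a different and much longer method. (Their theorem covers all
$\ell$ at once, together with restrictions of another kind.)

\medskip

\textbf{Proof}: For $i=1,\ldots,\ell$, let $m_i$ be maximal among the lower
semicomputable supermartingales that skip the steps congruent to $i$. Let
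$t=\sum_i m_i$, scaled so that $t(\Lambda)\le1$. For $x$ of length
divisible by $\ell$, let $r_b$ be the sum of $m_i(xz)$ over all $i$ and all
non-constant $\ell$-bit strings $z$ with $z_i=b$. The sum of $m_i(xz)$ over
all $\ell$-bit $z$ with $z_i=b$ is at most $2^{\ell-1}m_i(x)$. Therefore
$$
r_0+r_1=\sum_{z\ne0^\ell,1^\ell}t(xz),\qquad
t(xb^\ell)+r_b\le2^{\ell-1}t(x).
$$
Allow the $2^\ell-2$ non-constant continuations, and also $b^\ell$ for the
first $b$ (if any) for which $r_b>2^{\ell-1}-1$ is confirmed. As before, if
$t(x)\le1$, then $t(xz)\le1$ for some allowed~$z$. Iteration gives sets
$V_n$ of weight at most $(1-2^{-\ell})^n$, and a sequence with a prefix in
each of them along which $t\le2^\ell$. \qed

\section{Other computable measures}

Muchnik~\cite{muchnik} also states his theorem for non-uniform measures,
with a brief indication of the changes needed. We give a full proof along
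our lines.

For a measure $\mu$, a \emph{$\mu$-supermartingale} is a non-negative
function $m$ such that $\mu(x0)m(x0)+\mu(x1)m(x1)\le\mu(x)m(x)$. Weight and
non-randomness are defined with $\mu(x)$ in place of $2^{-|x|}$.

\medskip

\textbf{Theorem} (Muchnik). \emph{Suppose that $\mu$ is a computable
measure and that all the ratios $\mu(xb)/\mu(x)$ exceed some rational
$\delta>0$. Then there is a sequence, non-random with respect to $\mu$, on
whose prefixes every lower semicomputable $\mu$-supermartingale that bets
only on even steps, or only on odd steps, is bounded.}

\medskip

Construct $t=t_0+t_1$ as in Section~\ref{sequence}, with averages taken
according to~$\mu$. By maximality, $t$ is positive everywhere. Fix a
rational $\theta\in(0,1)$ so close to $1$ that
$\delta^{1-\theta}>(1-\delta)^\theta$. The Main Lemma now takes the
following form.

\medskip

\textbf{Lemma 1}. \emph{There is a partial computable function $F(x,q)$,
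where $x$ has even length and $q$ is rational, that is defined whenever
$t>q$ on all four extensions of $x$ by two bits. Whenever it is defined,
its value $y$ is one of these extensions and satisfies}
$$
t(y)-q\le\bigl(\mu(x)/\mu(y)\bigr)^\theta\,\bigl(t(x)-q\bigr).
$$

\textbf{Proof}: For each $y=xab$, put $p=\mu(xa)/\mu(x)$,
$p'=\mu(y)/\mu(xa)$ and $L=(pp')^{-\theta}$. Both $p$ and $p'$ lie in
$(\delta,1-\delta)$, so $Lp>1$ and $Lp'>1$ by the choice of~$\theta$. With
a bar denoting the opposite bit, put
\begin{align*}
s&=t_1(xa)+t_0(xab),\\
S&=p\,t_1(xa)+(1-p)\,t_1(x\bar a)+p'\,t_0(xab)+(1-p')\,t_0(xa\bar b).
\end{align*}
Then $t(y)\le s$ and $S\le t(x)$. The number $r=LS-s$ is a combination of
values of $t_0$ and $t_1$ with positive computable coefficients, so it is
lower semicomputable. Let $F(x,q)$ be the first $y$ for which $r>(L-1)q$ is
confirmed. For this $y$ we have $t(y)\le LS-r<Lt(x)-(L-1)q$, which is the
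required bound.

Now suppose that $t>q$ on all four extensions. Choose $a$ to minimize
$t_1(xa)$, and then $b$ to minimize $t_0(xab)$. For this extension
$S\ge s>q$, so $r>(L-1)q$ and the search halts. \qed

\medskip

Lemma~1 lets $t$ grow. But $\theta<1$, so the excess of $t$ over $q$ grows
more slowly than the measure shrinks, and this is enough.

\medskip

\textbf{Lemma 2}. \emph{Given $x$ of even length and rationals $0<c<c'$,
one can enumerate a set of proper extensions of $x$, all of even length,
with weight at most $\mu(x)/2$ and the following property. If $t(x)\le c$,
then the set contains a string $z$ such that $t\le c'$ on all strings of
even length from $x$ to $z$ inclusive.}

\medskip

\textbf{Proof}: Put $\varepsilon=c/N$ and $\eta=\delta/(2N)$, where the
integer $N$ is so large that $\varepsilon(\delta^2\eta)^{-\theta}<c'-c$.
This is possible because $\theta<1$. Choose $k$ with
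$(1-\delta)^{2k}<\eta$, and let $q_j=c-j\varepsilon$.

For each $j=0,\ldots,N-1$ and each extension $u$ of $x$ by $2kj$ bits,
compute the chain $u_0=u$, $u_{i+1}=F(u_i,q_{j+1})$ for as long as it is
defined. Enumerate those of its terms for which $\mu(u_i)<\eta\mu(u)$.
Each step of the chain multiplies the measure by less than $1-\delta$, so
these terms have weight at most $\eta\mu(u)/\delta=\mu(u)/(2N)$. Summing
over $u$ and $j$ gives at most $\mu(x)/2$.

Assume that $t(x)\le c$. Take the largest $j\le N$ for which some extension
$u$ of $x$ by $2kj$ bits has $t(u)\le q_j$, with $t\le c'$ on all strings
of even length from $x$ to $u$. The value $j=0$ qualifies, while $j=N$ does
not, since $q_N=0$. Consider the chain that starts at this~$u$. Up to and
including its first enumerated term (or throughout, if there is none) we
have $\mu(u_i)\ge\delta^2\eta\mu(u)$. For these terms, repeated use of
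Lemma~1 gives
$$
t(u_i)\le q_{j+1}+\bigl(\mu(u)/\mu(u_i)\bigr)^\theta\varepsilon\le c'.
$$
So the first enumerated term, if there is one, can serve as $z$.

If there is none, then $F(u_i,q_{j+1})$ is undefined for some $i<k$. Hence
$t\le q_{j+1}$ on some extension of $u_i$ by two bits. Continue this
extension to length $|u|+2k$, always choosing a bit on which $t$ does not
increase. The resulting string contradicts the maximality of~$j$. \qed

\medskip

To prove the theorem, start with $V_0=\{\Lambda\}$ and obtain $V_{n+1}$ by
applying Lemma~2 to every $x\in V_n$, with $c=2-2^{-n}$ and
$c'=2-2^{-n-1}$. The weight of $V_n$ is at most $2^{-n}$. The successive
strings $z$ provided by the lemma are prefixes of a sequence that is
non-random with respect to~$\mu$. Along it, $t\le2$ at even lengths, and
therefore $t\le2/\delta$ at all lengths. The maximality of $t_0$ and $t_1$
finishes the proof. \qed

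\end{document}
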